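\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\PP{\mathbb P}
\def\AA{\mathbb A}
\def\kkk{\Bbbk}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\D{\mathcal D}
\def\V{\mathcal V}
\def\ee{\mathfrak e}
\def\ara{\operatorname{ara}}

\title{Two equations defining a space curve and a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Every closed subset of $\PP^N$ can be defined by $N$ equations \cite{EE}. It is an old problem whether $N-1$ equations are enough for a connected subset of positive dimension, and the computations of arithmetical ranks in \cite[Section 2.2]{Va} are partly motivated by it. Connectedness is necessary by a theorem of Hartshorne \cite{Ha1}. For $N=3$ the problem asks whether a connected space curve is a set-theoretic complete intersection. It comes in two versions, according to whether we consider the arithmetical rank $\ara(I)$ of the ideal $I\subseteq\kkk[x,y,z,w]$ of the curve, or the homogeneous one $\ara_h(I)$. In characteristic $0$ both are open, already for smooth curves; see \cite{Ly,HP} for an overview. Let us recall some classical results.
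\begin{itemize}
\item[(i)] A curve $C$ of degree $d$ is cut out, together with some lines through a point, by a cone and a monoid. This construction goes back to Cayley. The number of lines is in general of the order of $d^2$.
\item[(ii)] By Ferrand and Szpiro \cite{Fe1,Sz}, a smooth curve of $\AA^3$ is defined by two equations; see Mohan Kumar \cite{MK} for $\AA^n$. So a smooth curve of $\PP^3$ is defined by two equations after adding a plane curve, whose degree is not under control.
\item[(iii)] Two equations suffice for some special curves: For instance, for monomial curves and curves with a cuspidal projection in positive characteristic \cite{Ha2,Fe2}, and for arithmetically Cohen-Macaulay monomial curves in any characteristic \cite{RV}.
\end{itemize}

The aim of this paper is to show that, for the arithmetical rank, adding one line is enough for every smooth connected curve, whatever its degree and genus.

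\begin{mainthm}
Let $\kkk$ be an algebraically closed field of characteristic $0$, let $C\subseteq\PP^3$ be a smooth connected curve, and let $L$ be a general line meeting $C$. Then the ideal of $C\cup L$ in $\kkk[x,y,z,w]$ is the radical of an ideal generated by two polynomials.
\end{mainthm}

This falls short of the problem above in two respects. The two polynomials are not homogeneous, and we are not able to remove the line.

Let us describe the proof. The cone over $C$ with a general vertex is singular along the secant lines through the vertex, and these lines prevent $C$ from being cut out on it by one equation. We add to the cone a bounded number of planes through $L$, and we perturb the equation of the union by terms of very high order. The union of $C$ and $L$, with a very large multiplicity on $L$, then becomes a principal divisor in a formal neighbourhood. Serre's construction turns this into a statement about polynomials.

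Some of the ingredients come from elsewhere. The first equation is assembled from Cayley's cone and monoid. Twisting a line bundle by the components of a special fibre is a standard device in the study of degenerating curves \cite{Ra}. The role of $A_k$-singularities along a curve defined by two equations was analysed by Jaffe \cite{Ja}, and non-homogeneous equations were used to lower the arithmetical rank of monomial ideals by Barile and Terai \cite{BT}.

In Section \ref{s1} we fix the projection and a modification of $\AA^4$. In Section \ref{s2} we write down the first equation and study it locally. The crucial point is Lemma \ref{triple}, which disposes of the secant lines. In Section \ref{s3} we find the second equation, and we end with some comments.

\section{Notation and first remarks}\label{s1}

Throughout, $\kkk$ is algebraically closed of characteristic $0$ and $R:=\kkk[x,y,z,w]$. Two meeting lines are a complete intersection, so we assume that $C$ has degree $d\geq2$.

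\subsection{The cone and the monoid}

The projection from a general point $p\in\PP^3$ maps $C$ birationally onto a plane curve $\Gamma$ having only nodes as singularities \cite[IV, Theorem 3.10]{Ha3}. Let $\delta$ be the number of nodes and $p_a$ the arithmetic genus of $\Gamma$. Let $q$ be a general point of $C$, and $L$ the line through $p$ and $q$. We choose coordinates such that $p=[0,0,0,1]$ and $L=\V_+(x,y)$. So $\Gamma$ is defined by a form $f\in\kkk[x,y,z]$, and the image of $q$ is $o:=[0,0,1]$. For a line $\lambda$ through $o$, we write $t_\lambda\in\kkk[x,y]$ for an equation of it.

Since $q$ is general and the characteristic is $0$, the following holds: The point $o$ is smooth on $\Gamma$, and for every node $\nu$ the line $\lambda_\nu$ joining $o$ and $\nu$ meets $\Gamma$ with multiplicity $2$ at $\nu$, and with multiplicity $1$ elsewhere. We put $t_\nu:=t_{\lambda_\nu}$, and we denote by $V$ the set of the points of $\Gamma\cap\bigcup_\nu\lambda_\nu$ other than $o$ and the nodes. Notice that the scheme $C\cap L$ is the reduced point $q$.

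\begin{lemma}\label{monoid}
There are forms $A,B\in\kkk[x,y,z]$, of degrees $e$ and $e+1$, such that:
\begin{itemize}
\item[(i)] $M:=Aw-B$ vanishes on $C$;
\item[(ii)] $A$ does not vanish at any point of $V\cup\{o\}$;
\item[(iii)] at each node $\nu$, modulo the cube of the maximal ideal, $A$ is a unit times $t_\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
For $e\gg0$, a form $A$ satisfying (ii) and (iii) exists by interpolation. The section $Aw$ of $\O_C(e+1)$ vanishes at both points over each node. Thus it comes from a section of $\O_\Gamma(e+1)$, and this is the restriction of a form $B$.
\end{proof}

We call a line through $o$ \emph{good} if it meets $\Gamma$ transversally, and only at smooth points where $A\neq0$. All but finitely many lines through $o$ are good.

\subsection{A modification of the affine space}

Let $X\subseteq\AA^4$ be the affine cone over $C$, and set $\Pi:=\V(x,y)$ and $\Delta:=\V(x,y,z)$. Our task is to define $X\cup\Pi$ by two equations.

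Let $\Sigma\to\PP^2$ be the blow-up at $o$, with exceptional curve $\ee$, and let $H$ be the pull-back of a line. Let $Y$ be the product of the total space of $\O_\Sigma(-H)$ with the $w$-line. The natural map
\[\pi:Y\longrightarrow\AA^4\]
is proper, and it is an isomorphism over $\AA^4\setminus\Pi$. The preimage of $\Pi$ is the union of the zero section $E\cong\Sigma\times\AA^1$ and of the preimage $E'$ of $\ee$. We have $(x,y,z)\O_Y=\O_Y(-E)$, and this line bundle restricts to $\O(H)$ on $E$.

We will use the following local notation. Given $P\in\Sigma$, we choose a linear form $\rho\in\kkk[x,y,z]$ not vanishing at the image of $P$ in $\PP^2$. Over a neighbourhood of $P$, the variety $Y$ is a product with $\operatorname{Spec}\kkk[\rho,w]$, and $\rho$ is an equation of $E$. For a form $\varphi\in\kkk[x,y,z]$ of degree $i$, or a quotient of forms of total degree $i$, we set $\varphi':=\varphi/\rho^i$. This is a rational function on $\Sigma$. In particular $M=\rho^eM'$, where $M':=A'w-\rho B'$. Finally, $\eta$ is a local equation of $\ee$ if $P\in\ee$, and $\eta:=1$ otherwise.

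We identify the plane curves we meet with their strict transforms in $\Sigma$, and we denote by $\widetilde X$ the strict transform of $X$ in $Y$. Over a smooth point of $\Gamma$ with local equation $u$, we have
\begin{equation}\label{g}
\widetilde X=\V(u,g),\qquad g:=w-\rho\,\omega,
\end{equation}
where $\omega$ is any local function on $\Sigma$ restricting to $w/\rho$ on $C$. Where $A\ne0$ we can take $g=M'/A'=M/A$.

We end this section by fixing an integer $m$. The module $\bigoplus_iH^0(C,\O_C(i)(-q))$ is finite over $\kkk[x,y,z]$, and in large degrees it is the image of the ideal $(x,y)\subseteq R$. So there is $i_0$ such that
\begin{equation}\label{i0}
(x,y)(x,y,z)^{i-i_0}R\ \text{ maps onto }\ H^0(C,\O_C(i)(-q))\ \text{ in degree } i,\quad\forall\ i\geq i_0.
\end{equation}
We fix once and for all $m>\max\{i_0,\ d+\delta+2p_a\}$.

\section{Towards the proof of the main result}\label{s2}

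\subsection{The first equation}\label{first}

The construction depends on a large integer $j$. Set $K:=jd-2|V|-2p_a$. The line bundle $\O_\Gamma(j)(-Ko-2V)$ has degree $2p_a$, so it is globally generated. By Bertini's theorem there is a form $\psi$ of degree $j$ whose divisor on $\Gamma$ is
\[Ko+2V+W,\]
where $W$ consists of $2p_a$ distinct points, all different from $o$ and lying on good lines. The point is that $K$ grows with $j$, while the cardinality of $W$ does not.

From now on, $\lambda$ runs over the lines $\lambda_\nu$ and the lines joining $o$ to the points of $W$. Let $r\leq\delta+2p_a$ be their number, and set $s:=d+r<m$. Consider the reduced curve
\[D:=\Gamma\cup\bigcup_\lambda\lambda\subseteq\Sigma.\]
The lines are disjoint in $\Sigma$, and $D$ meets $\ee$ transversally at $r+1$ smooth points. The singular points of $D$ are of two kinds:
\begin{itemize}
\item[(i)] the nodes $\nu$ of $\Gamma$, which are ordinary triple points of $D$; here we set $k_\nu:=1$;
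\item[(ii)] the other points $P$ of $\Gamma\cap\lambda$, which are ordinary double points of $D$; here we set $k_P:=2$ if $P\in W$, and $k_P:=1$ otherwise.
\end{itemize}
Let us consider the quotient of forms
\[h:=\frac{\psi}{\prod_\nu t_\nu^4\cdot\prod_{\lambda\text{ good}}t_\lambda^2},\]
and let $m_0$ be its degree. On $\Gamma$, it has a pole of order $2/k_P$ at each double point $P$ of $D$, and a pole of order $4$ on each branch at each $\nu$. For $j\gg0$ it has a zero of order $\mu_0>0$ at $o$. It has no other zeros or poles.

Choose integers $m_1$ and $n$ such that
\[2d+3\leq m_1\leq 2d+8\qquad\text{and}\qquad m_0-m_1=6n+4.\]
Notice that $n$ tends to infinity with $j$. For each $\lambda$, let $h_\lambda$ be a form of degree $m_1$ whose restriction to $\lambda$ vanishes to order $2/k_P$ at each double point $P\in\lambda$, to order $8$ at $\nu$ if $\lambda=\lambda_\nu$, and has all its remaining zeros at $o$. The first orders add up to at most $2d+2$, so the order $\mu_\lambda$ at $o$ is positive. Finally, set
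\[n_\nu:=n,\qquad n_P:=(3n+2)k_P\quad\text{for a double point }P.\]
The first equation is
\begin{equation}\label{F}
F:=f\prod_\lambda t_\lambda+\sum_{P\in\operatorname{Sing}D}\varphi_P\,M^{k_P},
\end{equation}
where $\varphi_P\in\kkk[x,y,z]$ is a form of degree $s+n_P-k_Pe$ such that:
\begin{itemize}
\item[(a)] $\varphi_P$ vanishes to order at least $r+2$ at $o$, to order at least $2$ at the singular points of $D$ other than $P$, and it vanishes at the smooth points of $\Gamma$ where $A=0$;
\item[(b)] $\varphi_P(P)\ne0$, and the class of $\varphi_P'$ modulo the square of the maximal ideal of $P$ is as prescribed in Lemmas \ref{double} and \ref{triple} below.
\end{itemize}
These conditions concern a finite scheme whose length is bounded independently of $j$. So we can fix $j$ so large that they can all be satisfied, and that $n>m$.

Let $T\subseteq Y$ be the strict transform of $\V(F)$. Its local equation is $F':=F/(\rho^s\eta^{r+1})$. The second summand of \eqref{F} contributes to $F'$ a multiple of $\rho^n\eta$. Therefore, setting $T_i:=T\cap iE$, the scheme $T_m$ is the preimage of $D$ in $mE$. Moreover
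\[T_1=D\times\AA^1=E_0\cup\bigcup_\lambda E_\lambda,\qquad T\cap E'=\Pi_0\sqcup\bigsqcup_\lambda\Pi_\lambda .\]
Here the index $0$ refers to the component $\Gamma$ of $D$, and $\Pi_\sigma\cong\Pi$ is the whole fibre of $Y\to\Sigma$ over a point of $D\cap\ee$. Since $F$ vanishes on $X$, we have $\widetilde X\subseteq T$.

Let $Z$ be the reduced preimage of $X\cup\Pi$ in $T$. Its components are $\widetilde X$, the $E_\sigma$ and the $\Pi_\sigma$, and Lemma \ref{smooth} will show that $T$ is smooth at their generic points. We are interested in the divisor
\[\D:=2\widetilde X+m_0E_0+m_1\sum_\lambda E_\lambda+\mu_0\Pi_0+\sum_\lambda\mu_\lambda\Pi_\lambda .\]

\subsection{Local equations for $\D$}

By a local equation of $\D$ we mean a function on $T$ vanishing only on $Z$, and with the multiplicities of $\D$. Since $T$ is Cohen-Macaulay, two local equations differ by a unit. So $\D$ is a Cartier divisor as soon as it has a local equation at each point of $Z$, and this can be checked in the completed local rings. The purpose of this subsection is to prove the following.

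\begin{prop}\label{cartier}
The divisor $\D$ is Cartier, and the restriction of $\L:=\O_T(-\D)$ to $T_m$ is generated by a section $G_0$.
\end{prop}

We first define $G_0$ over the smooth points of $D$, and then we extend it across the singular ones. Let $P$ be a smooth point of $D$, and put
\[G_P:=\begin{cases}g^2\rho^{m_0}\eta^{\mu_0}\chi&\text{if }P\in\Gamma,\\ \rho^{m_1}\eta^{\mu_\lambda}\chi&\text{if }P\in\lambda.\end{cases}\]
Here $g$ is as in \eqref{g}, and $\chi$ is a unit of $\O_{\Sigma,P}$ such that $\eta^{\mu_0}\chi$ restricts to $h'$ on $\Gamma$, respectively $\eta^{\mu_\lambda}\chi$ restricts to $h_\lambda'$ on $\lambda$.

\begin{lemma}\label{smooth}
At every point of $Z$ lying over $P$, the variety $T$ is smooth and $G_P$ is a local equation of $\D$. The $G_P$ glue to a generator $G_0$ of $\L$ on the part of $T_m$ lying over the smooth locus of $D$.
\end{lemma}
\begin{proof}
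Let $u$ be a local equation of $D$ at $P$. If $P\in\lambda$, then $F'$ is a unit times $u$ modulo $\rho^n\eta$. So $T$ is smooth along $Z$, and $u\in\rho^n\O_T$. The first claim follows, because $\widetilde X$ has no points over $P$.

If $P\in\Gamma$, then $M'\in(u,g)$, and so
\[F'=Uu+\rho^n(\alpha u+\beta g)\]
with $U$ a unit of $\O_{\Sigma,P}$. If $A(P)\neq0$, we choose $g=M'/A'$ and $\alpha=0$. If $A(P)=0$, then $\alpha$ vanishes over $P$ by (a). In both cases $T$ is smooth at the points over $P$, and $u\in\rho^ng\,\O_T$. Hence $g$ is an equation of $\widetilde X$ in $T$, and $G_P$ is an equation of $\D$.

A different choice of $\chi$ or of $\omega$ changes it by a multiple of $u$. By what we have just seen, this multiplies $G_P$ by a unit congruent to $1$ modulo $\rho^n$. So the $G_P$ glue on $T_m$.
\end{proof}

\begin{lemma}\label{double}
Let $P\in\lambda$ be a double point of $D$. Then $\D$ is Cartier at the points over $P$. For a suitable value of $\varphi_P'(P)$, the section $G_0$ extends over $P$ to a generator of $\L$ on $T_m$.
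\end{lemma}
\begin{proof}
Set $k:=k_P$ and $a:=2/k$, so that $m_0=m_1+an_P$. We use the coordinates $u:=f'$ and $v:=t_\lambda'$, and $g:=M'/A'$. By (a) and (b),
\[F'=U\,(uv+Q+\theta\rho^{n_P}g^k),\qquad Q\in\rho^ng\,(u,v)^2,\]
where $U$ and $\theta:=\varphi_P'A'^k/U$ are units of $\O_{\Sigma,P}$. Write $uv+Q=\alpha u^2+\beta uv+\gamma v^2$ with $\alpha,\beta-1,\gamma\in(\rho^ng)$. We work in the completed local ring at a point of $Z$ over $P$, where $\rho g$ vanishes. By Hensel's lemma there is $\xi\in(\rho^ng)$ with $\alpha\xi^2-\beta\xi+\gamma=0$. Setting $u_1:=u+\xi v$ and $v_1:=\alpha u+(\beta-\alpha\xi)v$, the equation of $T$ becomes
\[u_1v_1=-\theta\rho^{n_P}g^k.\]
The function $\Theta:=\rho^{m_1}u_1^a$ vanishes on $T$ only where $\rho=0$ or $u=g=0$. It has multiplicity $m_1$ along $E_\lambda$. Where $v_1$ is invertible, it equals $\rho^{m_0}g^2(-\theta/v_1)^a$. So it is a local equation of $\D$.

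On $T_m$ we have $u_1=u$ and $v_1=v$. Thus $G_0/\Theta$ is equal to
\[h'v^a/(-\theta)^a\ \text{ on the branch }u=0,\qquad h_\lambda'/u^a\ \text{ on the branch }v=0.\]
These are units on the two branches of $D$, independent of $\rho$ and $w$. We choose $\varphi_P'(P)$ in such a way that they take the same value at $P$. Then $G_0/\Theta$ is a unit on $T_m$.
\end{proof}

Over a node of $\Gamma$ lie two distinct points of $C$, and the above argument does not apply. This is where the line $\lambda_\nu$ and condition (iii) of Lemma \ref{monoid} are needed.

\begin{lemma}\label{triple}
Let $\nu$ be a node of $\Gamma$. Then $\D$ is Cartier at the points over $\nu$. For a suitable class of $\varphi_\nu'$ modulo the square of the maximal ideal, the section $G_0$ extends over $\nu$ to a generator of $\L$ on $T_m$.
\end{lemma}
\begin{proof}
Choose formal coordinates $u,v$ at $\nu$ such that $uv$ is an equation of $\Gamma$ and $t:=t_\nu'=u+v$. Both $A$ and $B$ vanish at $\nu$. By Lemma \ref{monoid} (iii) we can write
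\[A'=\alpha_1u+\alpha_2v,\qquad B'=\beta_1u+\beta_2v,\]
where $\alpha_1,\alpha_2$ are units and $\alpha_2-\alpha_1\in(u,v)^2$. Hence $\alpha_2-\alpha_1=e_1uv+e_2t$ for some $e_1,e_2$. Setting $\kappa_i:=\alpha_iw-\rho\beta_i$, we have
\[M'=u\kappa_1+v\kappa_2,\qquad\widetilde X=\V(u,\kappa_2)\cup\V(v,\kappa_1).\]
The values of $\beta_1/\alpha_1$ and $\beta_2/\alpha_2$ at $\nu$ are the values of $w/\rho$ at the two points of $C$ over $\nu$, so they are different. Therefore $\beta:=\beta_1-\beta_2$ is a unit, and
\begin{equation}\label{kappa}
\kappa_2-\kappa_1=\rho\beta+w(e_1uv+e_2t).
\end{equation}
By (a), for a unit $U$ of $\widehat\O_{\Sigma,\nu}$ we have
\begin{equation}\label{Fnu}
F'/U=uvt-c\,(u\kappa_1+v\kappa_2),\qquad c=\rho^n\gamma,\quad\gamma\equiv-\varphi_\nu'/U\pmod{(u,v)^2}.
\end{equation}
At a point of $\widetilde X$ over $\nu$ with $\rho\neq0$, exactly one of the $\kappa_i$ vanishes, by \eqref{kappa}. So $T$ is smooth there. It remains to consider the points over $\nu$ with $\rho=0$.

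The right-hand side of \eqref{Fnu} equals $t(uv-c\kappa_2)+cu(\kappa_2-\kappa_1)$. Substituting \eqref{kappa} we get the identity
\[F'/U=\Theta_1t_1+c\,u\,\rho\,b_1,\]
where
\[\Theta_1:=uv-c\kappa_2+cuwe_2,\quad t_1:=t+cuwe_1,\quad b_1:=\beta+(c/\rho)\,we_1(\kappa_2-uwe_2).\]
Since $b_1$ is a unit, $\Theta_1$ vanishes on $T$ only where $\rho=0$ or $u=\kappa_2=0$. Exchanging the two branches, we also have
\[F'/U=\Theta_2t_2-c\,v\,\rho\,b_2,\]
with $\Theta_2\equiv uv$ and $t_2\equiv t$ modulo $\rho^n$, and $b_2\equiv\beta$ modulo $\rho^{n-1}$. The function $\Theta_2$ vanishes on $T$ only where $\rho=0$ or $v=\kappa_1=0$.

Let us write $\approx$ for equality up to a factor congruent to $1$ modulo $\rho^{n-1}$. Along the branch $u=0$ of $T_1$, away from $\nu$, equation \eqref{Fnu} gives $u=cv\kappa_2/(vt-c\kappa_1)\approx c\kappa_2/v$. Thus
\[\Theta_1=-\frac{cu\rho b_1}{t_1}\approx-\frac{c^2\rho\beta\kappa_2}{v^2},\qquad\Theta_2=\frac{cv\rho b_2}{t_2}\approx c\rho\beta.\]
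The exact formulas also show that $\Theta_1$ has multiplicity $1$ along $\V(u,\kappa_2)$. The branch $v=0$ is symmetric. Summing up,
\[\Theta_1\Theta_2\approx\begin{cases}-c^3\rho^2\beta^2\kappa_2/t^2&\text{along }u=0,\\ -c^3\rho^2\beta^2\kappa_1/t^2&\text{along }v=0,\\ uv&\text{along }t=0.\end{cases}\]
Since $m_0=m_1+2(3n+2)$, the function $\Theta:=\rho^{m_1}(\Theta_1\Theta_2)^2$ is a local equation of $\D$.

Along $u=0$ we can take $g=\kappa_2/\alpha_2$, and along $v=0$ we can take $g=\kappa_1/\alpha_1$. As $n-1\geq m$, on the three branches of $T_m$ the ratio $G_0/\Theta$ is, respectively,
\[\frac{h't^4}{\gamma^6\beta^4\alpha_2^2},\qquad\frac{h't^4}{\gamma^6\beta^4\alpha_1^2},\qquad\frac{h_{\lambda_\nu}'}{(uv)^4}.\]
Now $h't^4$ is a unit of $\O_{\Sigma,\nu}$, because $\psi(\nu)\neq0$. So $\zeta:=h't^4/(\gamma^6\beta^4\alpha_1^2)$ is a unit, and the first two ratios agree with $\zeta$ modulo $(u,v)^2$. The third ratio is a unit on the line $t=0$. Units of $\kkk[u]/(u^2)$ have sixth roots, so we can prescribe $\varphi_\nu'$ modulo $(u,v)^2$ in such a way that the third ratio agrees with $\zeta$ modulo $u^2$. Then $G_0/\Theta-\zeta$ vanishes to order $2$ on each branch, that is, it belongs to the conductor of the triple point. Therefore $G_0/\Theta$ is a unit on $T_m$.
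\end{proof}

The choices made in Lemmas \ref{double} and \ref{triple} at different points are independent of each other. This proves Proposition \ref{cartier}.

\section{The second equation}\label{s3}

\subsection{From $T_m$ to a neighbourhood of $Z$}

We need the following vanishing.

\begin{lemma}\label{vanishing}
For $i\geq m$ we have $H^1(D,\O_D(iH))=H^1(D,\O_D(iH-\ee))=0$.
\end{lemma}
\begin{proof}
By adjunction, $\omega_D=\O_D((s-3)H-r\ee)$. Since $i>s$, the line bundles $\omega_D(-iH)$ and $\omega_D(-iH+\ee)$ have negative degree on each component of the reduced curve $D$. We conclude by duality.
\end{proof}

\begin{prop}\label{section}
There is a global section $G$ of $\L$ that generates $\L$ at every point of $Z$.
\end{prop}
\begin{proof}
Let $\widehat T$ be the formal completion of $T$ along $T_1$. Since $\L$ is trivial on $T_1=D\times\AA^1$, the obstruction to lifting a section of $\L$ from $T_i$ to $T_{i+1}$ lies in $H^1(D,\O_D(iH))\otimes\kkk[w]$. By Lemma \ref{vanishing}, $G_0$ lifts to a generator $\widehat G$ of $\L$ on $\widehat T$. We are going to correct $\widehat G$ by a unit, so that it becomes algebraic on $Z$.

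\smallskip
\emph{Step 1: Generators on the components.} Let $X^\nu$ be the total space of $\O_C(-1)$. It is the normalization of $\widetilde X$. The pull-back of $\L$ to $X^\nu$ is trivial on the zero section, hence trivial. Let $s_X$ be a generator, and set $\upsilon_X:=\widehat G/s_X$. This is a unit on the completion of $X^\nu$ along the zero section, and we rescale $s_X$ so that $\upsilon_X=1$ on the zero section.

Over a dense open subset $C^\circ\subseteq C$, by Lemma \ref{smooth}, the function $(M/A)^2h$ generates $\L$ along the whole fibres of $X^\nu\to C$, and it agrees with $\widehat G$ modulo $\rho^m$. Its ratio with $s_X$ is a unit on a line bundle over $C^\circ$, so it is constant along the fibres. It follows that $\upsilon_X\equiv1$ modulo $\rho^m$.

The plane $\Pi_\sigma$ lies over a point $P\in D\cap\ee$. The function $G_P$ gives a generator $s_\sigma$ of $\L$ on $\Pi_\sigma$, and $\upsilon_\sigma:=\widehat G/s_\sigma\equiv1$ modulo $\rho^m$. The surfaces $\widetilde X$ and $\Pi_0$ meet in the reduced affine line lying over $q$. On this line $s_X/s_0$ is a unit, hence a constant, and the constant is $1$. So $s_X=s_0$ and $\upsilon_X=\upsilon_0$ there.

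\smallskip
\emph{Step 2: The correction.} By the second vanishing in Lemma \ref{vanishing}, there is a section $\Upsilon_1$ of $\O_{\widehat T}(-mE)$ that restricts to $\upsilon_\sigma-1$ on each $\Pi_\sigma$. On $X^\nu$ we then have
\[\upsilon_X-1-\Upsilon_1=\sum_{i\geq m}\tau_i,\qquad\tau_i\in H^0(C,\O_C(i)(-q)).\]
By \eqref{i0}, this series is the restriction of an element $\Upsilon_2$ of $(x,y)(x,y,z)\,\kkk[w][[x,y,z]]$. Notice that $\Upsilon_2$ vanishes on $T_1$ and on each $\Pi_\sigma$. Therefore
\[\widehat G_1:=\widehat G/(1+\Upsilon_1+\Upsilon_2)\]
is a generator of $\L$ on $\widehat T$, which restricts to $s_X$ on $X^\nu$ and to $s_\sigma$ on $\Pi_\sigma$.

\smallskip
\emph{Step 3: Algebraization.} The sections $s_X$, $s_\sigma$ and $\widehat G_1|_{T_1}$ glue to a generator $s_Z$ of $\L|_Z$. In fact, the gluing can be checked outside $T_1$, where it holds by Step 1, and after completing along $T_1$, where it holds by Step 2.

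The obstruction to lifting $s_Z$ to $T$ lies in $H^1(T,\mathcal I_Z\otimes\L)$. This is a finite $R$-module supported on $\Delta$, because $T\to\AA^4$ is proper, and finite outside $\Delta$. So it coincides with its $(x,y,z)$-adic completion. By the theorem on formal functions, the lifting $\widehat G_1$ shows that the obstruction vanishes.
\end{proof}

\subsection{Proof of the main theorem}

We will use the following result of Serre \cite{Se}, combined with the theorem of Quillen and Suslin \cite{Qu,Su}.

\begin{thm}\label{serre}
Let $J$ be a locally complete intersection ideal of height $2$ in a polynomial ring $R$ over a field. If $J/J^2$ is a free $R/J$-module, then $J$ is generated by two elements.
\end{thm}

\begin{proof}[Proof of the main theorem]
Let $G$ be as in Proposition \ref{section}. Since $\D$ is effective, $G$ belongs to the ring $S:=H^0(T,\O_T)$. Its zero locus on $T$ is $Z\sqcup Z'$, for some closed subset $Z'$ disjoint from $Z$.

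The ring $S$ is a finite extension of $R/(F)$, and the quotient of $S$ by $R/(F)$ is supported on $\Pi$. So $(x,y)^iS\subseteq R/(F)$ for some $i$. The function $G$ vanishes on the preimage of $\Pi$, and $T\to\operatorname{Spec}S$ is surjective. Hence $G$ belongs to the radical of $(x,y)S$, and a power of $G$ is the class of a polynomial $F_2\in R$. We have
\[\V(F,F_2)=\pi(Z)\cup\pi(Z')=(X\cup\Pi)\sqcup\pi(Z').\]
The union is disjoint because $Z$ is the whole preimage of $X\cup\Pi$ in $T$, and $\pi(Z')$ is closed because $\pi$ is proper.

Thus $(F,F_2)=J\cap J'$, where $J+J'=R$ and $\sqrt J$ is the ideal of $C\cup L$. The ideal $J$ has height $2$, and it is generated by $F$ and $F_2$ locally at each prime containing it. So it is locally a complete intersection, and $J/J^2$ is free. By Theorem \ref{serre}, $J$ is generated by two polynomials.
\end{proof}

\section{Comments}

Combining the main theorem with the classical bounds, we see that for these curves the arithmetical rank is decided by connectedness alone, as the cohomological dimension is.

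\begin{corollary}
Let $C\subseteq\PP^3$ be a smooth connected curve, $L\neq C$ a line, and $I\subseteq R$ the ideal of $C\cup L$.
\begin{itemize}
\item[(i)] If $L$ does not meet $C$, then $\ara(I)=3$.
\item[(ii)] If $L$ is general among the lines meeting $C$, then $\ara(I)=2$. In particular $I$ is the radical of a Cohen-Macaulay ideal, and $\AA^4\setminus\V(I)$ is the union of two affine open subsets.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from \cite{Ha1} and \cite{EE}, and part (ii) from the main theorem.
\end{proof}

\begin{remark}
The line $L$ is used twice. First, the multiplicity $\mu_0$ can be as large as we like, and this makes $n$ large while the degree of $D$ stays bounded. Second, the auxiliary planes meet each other only along $L$, where $G$ is allowed to vanish. For comparison, the order $6n+4$ must be paid for by the zero of $h$ at $o$, and each node of $\Gamma$ costs a pole of order $4$ on both branches. If we drop $L$ and put the vertex on $C$, the only zero available has order $2$, the multiplicity of $\widetilde X$ in $\D$. So this method does not reach the curve $C$ alone.
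\end{remark}

\begin{question}
Is $\ara_h(I)=2$ for the ideal $I$ of the union of a smooth connected space curve and a general line meeting it?
\end{question}

\end{document}
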